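\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dz}{\,\mathrm{d}x\mathrm{d}t}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Gin}{\Gamma_{\inn}}
\newcommand{\Gout}{\Gamma_{\out}}
\newcommand{\pw}[1]{{\boldsymbol{#1}}^{q}}
\DeclareMathOperator{\Div}{div}
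\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ca}{cap}

\begin{document}
\title[A Gauss--Green formula in noncylindrical domains]
{A Gauss--Green formula for doubly nonlinear systems in noncylindrical domains, with sharp criteria for continuity in time and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems of the form
\[
\partial_t\big(|u|^{q-1}u\big)-\Div D_\xi f(x,t,u,Du)=-D_uf(x,t,u,Du)
\]
with a convex integrand of $p$-growth, for all $p>1$ and $q>0$, in an open set $E\subset\R^{n+1}$ whose time slices may move arbitrarily fast. Under a qualitative thickness assumption on the complement, we show that energy crosses $\partial E$ only at the vertices of interior forward and backward paraboloids. Solutions have traces on these two sets, and a Gauss--Green formula holds. We deduce geometric conditions that are necessary and sufficient for integration by parts in time, for continuity in time with values in $L^{q+1}$, and, if $q=1$, for uniqueness of weak solutions. For $q=1$ we also describe all weak solutions of finite inflow. The results address two questions of Sch\"atzler, Scheven, Siltakoski and Stanko. Their lower bound on $p$ is not needed, and in a shrinking domain continuity fails only through a flat piece of boundary of positive measure at a single time.
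\end{abstract}

\maketitle

\section{Introduction}
The model for the systems studied in this paper is
\begin{equation}\label{eq:model}
\partial_t\big(|u|^{q-1}u\big)-\Div\big(|Du|^{p-2}Du\big)=0\qquad\text{in }E,
\end{equation}
where $p>1$, $q>0$, and $E$ is a bounded open subset of space-time. If $E$ is a cylinder and $u$ vanishes on its lateral boundary, much of the basic theory rests on the identity
\begin{equation}\label{eq:classical}
\frac{\mathrm d}{\mathrm dt}\,\frac{q}{q+1}\int|u|^{q+1}\dd x=\big\langle\partial_t(|u|^{q-1}u),u\big\rangle .
\end{equation}
It gives the energy balance, continuity in time and, for $q=1$, uniqueness. In a moving domain \eqref{eq:classical} can fail. The Sobolev boundary condition is imposed only at almost every time, so it says nothing about a part of the boundary that is swept out during a null set of times. Our aim is to determine when such parts matter, and to compute their contribution.

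We first recall what is known. The linear theory in noncylindrical domains goes back to J.-L.~Lions \cite{Lions}. Later contributions include \cite{BHL,GS}, and Olshanskii and Reusken \cite{OR} have recently treated smooth domains with changes of topology. Equations of $p$-Laplace type in regularly moving domains were studied in \cite{CNO,Paronetto}. B\"ogelein, Duzaar, Scheven and Singer \cite{BDSS} constructed variational solutions for $q=1$ in nearly arbitrary domains. They proved an integration by parts inequality and continuity in time when the slices shrink with bounded speed. For higher integrability in this setting see \cite{MSS}.

The closest work is that of Sch\"atzler, Scheven, Siltakoski and Stanko \cite{SSSS1,SSSS2} on the doubly nonlinear case. In \cite{SSSS2} they obtain integration by parts and continuity in time under two restrictions. The exponents have to satisfy $p\ge\frac{(n+1)(q+1)}{n+q+1}$, and the shrinking has to be controlled by a function in $W^{1,r}$, where $r=r(n,p,q)\ge p'$. They ask whether the bound on $p$ is optimal, and they ask for the optimal condition on the evolution of $E$. Guided by Petrovski\u\i's criterion \cite{BBG}, they expect that continuity in $L^{q+1}$ is lost if $E$ shrinks too fast.

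The conditions on the domain in these works are sufficient ones. For pointwise boundary regularity a necessary and sufficient condition is available \cite{AP}. For \eqref{eq:classical}, or for uniqueness of weak solutions of finite energy, we are not aware of a geometric condition of this kind, even for the heat equation.

We show that the answer is governed by two subsets of $\partial E$. The \emph{outflow boundary} $\Gout$ consists of the vertices of arbitrarily wide backward paraboloids contained in $E$. The \emph{inflow boundary} $\Gin$ is defined with forward paraboloids. Both carry the measure $\sigma$ obtained by lifting Lebesgue measure from $\R^n$. Our main result says that the defect in \eqref{eq:classical} is exactly
\[
\tfrac{q}{q+1}\big(|u_{\inn}|^{q+1}-|u_{\out}|^{q+1}\big)\,\sigma ,
\]
where $u_{\inn}$ and $u_{\out}$ are the traces of $u$ on these sets. Conversely, every piece of $\Gout$ of positive measure is charged by some solution. This leads to three criteria.
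\begin{itemize}
\item The integration by parts inequality of \cite{BDSS,SSSS2} holds if and only if $\Gout$ is $\sigma$-null before the final time.
\item Solutions without inflow are continuous in time if and only if, before the final time, every single time slice of $\Gout$ is $\sigma$-null.
\item For $q=1$, weak solutions are unique if and only if $\Gin$ is $\sigma$-null off the initial slice. In general, arbitrary $L^2$ data can be prescribed on $\Gin$, and they determine the solution.
\end{itemize}
Thus irregular tips of Petrovski\u\i{} type matter only if their projection to $\R^n$ has positive measure. No bound on the speed of the slices and no relation between $n$, $p$ and $q$ is needed. We do need a thickness assumption on the complement of $E$, which cannot simply be dropped; see Remark~\ref{rem:limits}.

Several of the tools have well-known models. The inflow and outflow picture comes from first order equations \cite{Bardos}, and we use renormalization in the spirit of \cite{DL}. Traces are constructed with sawtooth regions as in \cite{Calderon}. They are identified by blow-up, as for $BV$ functions and divergence-measure fields \cite{AFP,CLT}. The graphs that occur are, for $p=2$, the horizontal Lipschitz graphs of parabolic rectifiability \cite{Mattila}. Capacity density conditions that are one-sided in time appear in \cite{HHK}. Since $E$ need not have finite perimeter, the Gauss--Green formula of \cite{CLT} does not apply. The main step here is a one-sided covering argument, which shows that the defect is a measure in the first place.

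\section{Setting and main results}
\subsection{Notation and assumptions}
Let $n,N\ge1$, $p\in(1,\infty)$ and $q\in(0,\infty)$. Let $\Omega\subset\R^n$ be bounded and open, and put $\Omega_T:=\Omega\times(0,T)$. We consider an open set $E\subset\Omega_T$ with slices $E^t:=\{x:(x,t)\in E\}$, $t\in\R$. Initial values are prescribed on an open set $E_o\subset\Omega$ such that $\widehat E:=E\cup(E_o\times\{0\})$ is relatively open in $\Omega\times[0,T)$.

For $z=(x,t)$, the cylinders $Q_r(z):=B_r(x)\times(t-r^p,t+r^p)$ are the balls of a metric on $\R^{n+1}$. A set is \emph{negligible} if it can be covered by cylinders $Q_{r_i}(z_i)$ with $\sum_ir_i^n$ arbitrarily small.

\begin{definition}\label{def:faces}
A point $(x,t)\in\partial E$ belongs to the \emph{outflow boundary} $\Gout$ if for every $\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:paraboloid}
\big\{(y,s):\eps|y-x|^p<t-s<\delta\big\}\subset E .
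\end{equation}
The \emph{inflow boundary} $\Gin$ is defined in the same way with $s-t$ in place of $t-s$. On these sets we use the measure
\[
\sigma(S):=\int_{\R^n}\#\{t:(x,t)\in S\}\dd x .
\]
\end{definition}

Note that $E_o\times\{0\}\subset\Gin$. For a cylinder, $\Gin$ and $\Gout$ are its bottom and its top. To measure the thickness of the complement we use the variational capacity and set, for $p_o\in(1,p)$,
\[
\gamma_{p_o}(x,s,r):=r^{p_o-n}\ca_{p_o}\big(\overline{B_r(x)}\setminus E^s,B_{2r}(x)\big)\le c(n,p).
\]

\begin{definition}\label{def:admissible}
A point $(x,t)\in\partial E$ is \emph{backward fat} if
\[
\limsup_{r\downarrow0}\fint_{t-r^p}^t\gamma_{p_o}(x,s,r)\dd s>0\qquad\text{for some }p_o\in(1,p).
\]
It is \emph{forward fat} if this holds with the interval $(t,t+r^p)$. We call $E$ \emph{admissible} if, outside a negligible set, every point of $\partial E\setminus\Gout$ is backward fat and every point of $\partial E\setminus\Gin$ is forward fat.
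\end{definition}

This notion is invariant under time reversal. By Lemma~\ref{lem:admissible} below, $E$ is admissible and $\Gin\cap\Gout=\emptyset$ in each of the following cases.
\begin{enumerate}
\item[(A)] There is $\alpha>0$ with $|Q_r(z)\setminus E|\ge\alpha|Q_r(z)|$ for all $z\notin E$ and $r\le1$.
\item[(B)] The sets $\R^n\setminus E^t$ are uniformly $p$-fat, uniformly in $t$, and $t\mapsto E^t$ is monotone on $(0,T)$.
\item[(C)] The sets $\R^n\setminus E^t$ are uniformly $p$-fat, uniformly in $t$, and
\[
\dist(x,\R^n\setminus E^s)\le c\,(t-s)^{1/p}\qquad\text{for }0<s<t<T\text{ and }x\notin E^t.
\]
\end{enumerate}

We write $\pw u:=|u|^{q-1}u$ and
\[
\bb[u,v]:=\tfrac1{q+1}|v|^{q+1}+\tfrac q{q+1}|u|^{q+1}-\pw u\cdot v .
\]
The space $\V$ consists of all $\phi\in L^p(\R;W^{1,p}(\R^n,\R^N))$ with $\phi(t)\in W_0^{1,p}(E^t,\R^N)$ for a.e.~$t$. Inside $L^p(0,T;W^{1,p}(\Omega,\R^N))\cap L^{q+1}(\Omega_T,\R^N)$ we consider the classes
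\begin{align*}
\W&:=\big\{u:\ \partial_t\pw u=\Div F\text{ in }\mathcal D'(E)\text{ for some }F\in L^{p'}(E,\R^{Nn})\big\},\\
\Cc&:=\big\{v:\ \partial_tv\in L^{q+1}(\Omega_T,\R^N)\big\}.
\end{align*}
By Lemma~\ref{lem:density}, $u\in\W$ means that $\partial_t\pw u\in\V'$, and $\langle\partial_t\pw u,\phi\rangle=-\iint_EF\cdot D\phi\dz$ for $\phi\in\V$.

By \emph{data} we mean a triple $(f,u_o,u_*)$ as follows. The boundary values $u_*\in W^{1,p}(\Omega,\R^N)\cap L^{q+1}(\Omega,\R^N)$ are independent of time. The initial values $u_o\in L^{q+1}(E_o,\R^N)$ are extended by $u_*$ to $\Omega$. The integrand $f(x,t,u,\xi)$ is measurable in $(x,t)$, convex in $(u,\xi)$, and
\begin{equation}\label{eq:growth}
\nu|\xi|^p-G(x,t)\le f(x,t,u,\xi)\le L\big(|\xi|^p+|u|^p\big)+G(x,t)
\end{equation}
with $0<\nu\le L$ and $0\le G\in L^1(\Omega_T)$. We put $\mathcal F_t(u):=\iint_{\Omega_t}f(\cdot,u,Du)$.

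\begin{definition}\label{def:solutions}
Let $u-u_*\in\V$. We call $u$ a \emph{weak solution} if $u\in\W$ and
\begin{equation}\label{eq:weak}
\mathcal F_T(u)\le\mathcal F_T(u+\phi)+\langle\partial_t\pw u,\phi\rangle\qquad\text{for all }\phi\in\V .
\end{equation}
We call $u$ a \emph{variational solution} if $u\in L^\infty(0,T;L^{q+1}(\Omega,\R^N))$ and
\begin{align}\label{eq:variational}
\mathcal F_{t_o}(u)+\int_\Omega\bb[u(t_o),v(t_o)]\dd x
&\le\mathcal F_{t_o}(v)+\int_\Omega\bb[u_o,v(0)]\dd x\\
&\quad+\iint_{\Omega_{t_o}}\partial_tv\cdot(\pw v-\pw u)\dz\nonumber
\end{align}
for every $v\in\Cc$ with $v-u_*\in\V$ and a.e.~$t_o\in(0,T)$.
\end{definition}

If $f$ is differentiable, \eqref{eq:weak} is the usual weak form of the system in the abstract.

\subsection{Main results}
We begin with the Gauss--Green formula.

\begin{theorem}\label{thm:GG}
Let $E$ be admissible, and let $u\in\W$ and $v\in\Cc$ satisfy $u-v\in\V$.
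\begin{enumerate}
\item[(i)] For $\sigma$-a.e.~$(x,t)\in\Gout$, the maps $(y,s)\mapsto(u,v)(x+ry,t-r^ps)$ converge in measure on $B_1\times(0,1)$, as $r\downarrow0$, to a constant $(u_{\out},v_{\out})(x,t)\in\R^{2N}$. With $t+r^ps$ in place of $t-r^ps$, one obtains traces $(u_{\inn},v_{\inn})$ on $\Gin$.
\item[(ii)] Put $\bb_{\out}:=\bb[u_{\out},v_{\out}]$ on $\Gout$ and $\bb_{\inn}:=\bb[u_{\inn},v_{\inn}]$ on $\Gin$. If one of the measures $\bb_{\out}\sigma$ and $\bb_{\inn}\sigma$ is locally finite in an open set $U\subset\R^{n+1}$, then so is the other. In this case, for all $\varphi\in C_0^{0,1}(U)$,
\begin{align}\label{eq:GG}
\big\langle\partial_t\pw u,\varphi(u-v)\big\rangle&+\iint_E\big[\partial_t\varphi\,\bb[u,v]+\varphi\,\partial_tv\cdot(\pw v-\pw u)\big]\dz\\
&=\int_{\Gout}\varphi\,\bb_{\out}\dd\sigma-\int_{\Gin}\varphi\,\bb_{\inn}\dd\sigma .\nonumber
\end{align}
\end{enumerate}
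\end{theorem}

The next result identifies the domains in which the inequality of \cite[Theorem~6.1]{SSSS2} holds.

\begin{theorem}\label{thm:IBP}
Let $E$ be admissible. The inequality
\begin{equation}\label{eq:IBP}
\iint_E\zeta\,\partial_tv\cdot(\pw v-\pw u)\dz\le\big\langle\partial_t\pw u,\zeta(v-u)\big\rangle-\iint_E\zeta'\,\bb[u,v]\dz
\end{equation}
holds for all $u,v$ as in Theorem~\ref{thm:GG} and all $0\le\zeta\in C_0^{0,1}((0,T))$ if and only if
\begin{equation}\label{eq:no-outflow}
\sigma\big(\Gout\cap\{t<T\}\big)=0 .
\end{equation}
If \eqref{eq:no-outflow} fails, then \eqref{eq:IBP} fails for $v=0$ and a bounded map $u$.
\end{theorem}

Now let $u\in\W$ with $u-u_*\in\V$. We extend $u_{\inn}$ and $u_{\out}$ by $u_*$ outside $\Gin$ and $\Gout$, respectively. We say that $u$ has \emph{finite inflow} if $\int_{\Gin}\bb[u_{\inn},u_*]\dd\sigma<\infty$. We call $u$ \emph{inflow-free} if $u_{\inn}=u_o$ on $E_o\times\{0\}$ and $u_{\inn}=u_*$ on the rest of $\Gin$, up to $\sigma$-null sets.

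\begin{theorem}\label{thm:continuity}
Let $E$ be admissible.
\begin{enumerate}
\item[(i)] If $u$ has finite inflow, then $u\in L^\infty(0,T;L^{q+1}(\Omega,\R^N))$, and the essential one-sided limits $u(t\pm)$ exist in $L^{q+1}(\Omega,\R^N)$ at every time. We have $u(0+)=u_{\inn}(\cdot,0)$, and for $t\in(0,T)$
\[
u(t+)=u(t-)\quad\Longleftrightarrow\quad u_{\inn}(\cdot,t)=u_{\out}(\cdot,t)\ \text{ a.e.~in }\Omega .
\]
\item[(ii)] For all data there is an inflow-free weak solution. If $\sigma(\Gin\cap\Gout)=0$, every such solution is a variational solution.
\item[(iii)] All inflow-free weak solutions, for all data, lie in $C^0([0,T);L^{q+1}(\Omega,\R^N))$ if and only if
\begin{equation}\label{eq:no-atoms}
\big|\{x\in\R^n:(x,t)\in\Gout\}\big|=0\qquad\text{for every }t<T .
\end{equation}
\item[(iv)] Suppose that $\Gin\cap\{t>0\}$ or $\Gout\cap\{t<T\}$ is $\sigma$-null. Then every variational solution in $\W$ is inflow-free. All of them, for all data, lie in $C^0([0,T);L^{q+1}(\Omega,\R^N))$ if and only if \eqref{eq:no-atoms} holds.
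\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses on the domain in \cite[Theorem~2.6]{SSSS2} imply (C), because $W^{1,r}\subset C^{0,1/p}$ for $r\ge p'$. The variational solutions considered there satisfy Definition~\ref{def:solutions}; see \cite[Remark~3.10]{SSSS2}. In case (C) we have $\Gout\subset\{t=T\}$. Hence that theorem holds for all $p>1$ and $q>0$, and one-sided H\"older continuity with exponent $\frac1p$ suffices.

If $E$ is nonincreasing and satisfies (B), then $\Gin\subset\{t=0\}$, and \eqref{eq:no-atoms} is the exact condition for continuity. The speed of shrinking plays no role. For example, \eqref{eq:no-atoms} holds for the Petrovski\u\i{} domains $\{|x|<c\,(t_o-t)^\lambda\}$ with any $\lambda>0$.
\end{remark}

For systems of $p$-Laplace type, $\Gin$ is precisely the set on which data are to be prescribed.

\begin{theorem}\label{thm:uniqueness}
Let $q=1$, let $E$ be admissible, and fix $f$ and $u_*$. A weak solution is determined by its trace $u_{\inn}$. For every $a\in L^2(\Gin,\sigma;\R^N)$ there is a weak solution with $u_{\inn}=u_*+a$.

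Consequently, for any $u_o$, there is exactly one weak solution with $u(t)\to u_o$ in $L^2_{\mathrm{loc}}(E_o,\R^N)$ as $t\downarrow0$ if and only if
\begin{equation}\label{eq:no-inflow}
\sigma\big(\Gin\setminus(E_o\times\{0\})\big)=0 .
\end{equation}
Otherwise there are infinitely many such solutions in $L^\infty(0,T;L^2(\Omega,\R^N))$.
\end{theorem}

\begin{remark}\label{rem:examples}
Let $E^t=B_{R(t)}(0)$, where $R>0$ is continuous and nonincreasing. A point $(x,t)$ with $|x|=R(t)$ and $0<t<T$ lies in $\Gout$ exactly when
\begin{equation}\label{eq:ball}
\lim_{h\downarrow0}h^{-1/p}\big(R(t-h)-R(t)\big)=\infty .
\end{equation}
So \eqref{eq:no-atoms} always holds, while \eqref{eq:no-outflow} holds if and only if \eqref{eq:ball} fails for $|\mathrm dR|$-a.e.~$t$. In particular, \eqref{eq:no-outflow} holds if $R$ is absolutely continuous.

Suppose that $2-R$ is the Cantor function of the symmetric Cantor set of dimension $\alpha\in(0,1)$. If $\alpha\ge\frac1p$, then \eqref{eq:ball} never holds. On the other hand, for $|\mathrm dR|$-a.e.~$t$ the consecutive positions $k<k'$ of the digit $1$ in the binary address of $t$ satisfy $k'/k\to1$. Hence $R(t-h)-R(t)=h^{\alpha+o(1)}$, and \eqref{eq:no-outflow} fails for $\alpha<\frac1p$. Thus the exponent in (C) is sharp for \eqref{eq:IBP}. In the expanding balls obtained by reversing time, weak solutions for $q=1$ are unique if and only if $\alpha\ge\frac1p$.

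As a second example, let $E=\{\Phi<0\}\cap\{0<t<T\}$, where $\Phi\in C^1(\R^{n+1})$ and the spatial gradient $D\Phi$ vanishes at only finitely many zeros of $\Phi$. All other zeros are forward and backward fat, since $p>1$. So $E$ is admissible and satisfies \eqref{eq:no-outflow} and \eqref{eq:no-inflow} with $E_o=\{\Phi(\cdot,0)<0\}$. This includes the creation and vanishing of holes, which was left out in \cite{OR}.
\end{remark}

\begin{remark}\label{rem:limits}
Admissibility cannot be replaced by fatness of the slices alone. Let $n=q=1$ and $p=2$, and remove $\{0\}\times C$ from $(-1,1)\times(0,3)$, where $C\subset[1,2]$ is the ternary Cantor set with its natural measure $\mu$. Then \eqref{eq:no-inflow} holds with $E_o=(-1,1)$. Since $\dim C>\frac12$, the Green potential of $\delta_0\otimes\mu$ for the heat equation in the rectangle is bounded, and so it has finite energy. It is a nonzero weak solution with zero data.

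We make no claim about uniqueness for $q\ne1$. We also do not treat variational solutions of infinite inflow, which are excluded under the hypothesis of Theorem~\ref{thm:continuity}\,(iv).
\end{remark}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} contains an interior chain rule and bounded approximations of $\bb$. These approximations make any relation between $p$ and $q$ unnecessary. In Section~\ref{sec:GG} we construct the traces, bound the defect from one side by a covering argument, and compute it by blow-up. Section~\ref{sec:continuity} deals with one-sided limits in time and constructs solutions without inflow and with nonzero outflow. Theorem~\ref{thm:uniqueness} is proved in Section~\ref{sec:uniqueness}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Technical lemmas}
For $u,v\in\R^N$ and $m:=|u|+|v|$ we have, with constants depending on $q$,
\begin{equation}\label{eq:algebra}
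|\pw u-\pw v|\approx m^{q-1}|u-v|,\qquad\bb[u,v]\approx(\pw u-\pw v)\cdot(u-v)\approx m^{q-1}|u-v|^2;
\end{equation}
see \cite[Lemmas 3.1 and 3.4]{SSSS2}. The first relation for the exponent $\frac1q$, together with the monotonicity of $s\mapsto s(|\pw{u_0}|+s)^{1/q-1}$, shows that
\begin{equation}\label{eq:segment}
|u-u_0|\le c\,|u_1-u_0|\qquad\text{if }\pw u\text{ lies on the segment from }\pw{u_0}\text{ to }\pw{u_1}.
\end{equation}

\begin{lemma}\label{lem:density}
$C_0^\infty(E,\R^N)$ is dense in $\V$.
\end{lemma}
\begin{proof}
For each finite union of rational balls choose a countable $W^{1,p}$-dense set of test functions supported in it. Enumerate all these functions as $\phi_1,\phi_2,\dots$. The set $O_j$ of times at which $E^t$ contains the support of $\phi_j$ is open. Given $\phi\in\V$ and $\eps>0$, for a.e.~$t\in(0,T)$ there is a least index $j(t)$ with $t\in O_{j(t)}$ and $\|\phi(t)-\phi_{j(t)}\|_{W^{1,p}}<\eps$. So $\phi$ is approximated by finite sums $\sum_j\mathbf 1_{T_j}(t)\phi_j(x)$ with measurable sets $T_j\subset O_j$. It remains to approximate $\mathbf 1_{T_j}$ in $L^p$ by functions in $C_0^\infty(O_j)$.
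\end{proof}

\subsection{Fat points}
\begin{lemma}\label{lem:admissible}
In each of the cases {\rm(A)}, {\rm(B)}, {\rm(C)}, the set $E$ is admissible and $\Gin\cap\Gout=\emptyset$. In case {\rm(C)} we have $\Gout\subset\{t=T\}$.
\end{lemma}
\begin{proof}
We claim that there are $p_o\in(1,p)$ and $\alpha_o>0$ with
\begin{equation}\label{eq:uniform}
\fint_{t-r^p}^{t+r^p}\gamma_{p_o}(x,s,r)\dd s\ge\alpha_o\qquad\text{for all }(x,t)\notin E\text{ and }r\le1 .
\end{equation}
This is clear for $t\notin(0,T)$. In case (A) it follows from $\gamma_{p_o}(x,s,r)\ge cr^{-n}|B_r(x)\setminus E^s|$. By a theorem of Lewis \cite{Lewis}, a uniformly $p$-fat set is uniformly $p_o$-fat for some $p_o\in(1,p)$, where $p_o$ and the new constant depend only on $n$, $p$ and the old constant. In cases (B) and (C), the ball $B_{r/2}(x)$ meets $\R^n\setminus E^s$ for all $s$ in an interval of length $cr^p$ adjacent to $t$. This proves \eqref{eq:uniform}.

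A point of $\Gout$ is not backward fat, and a point of $\Gin$ is not forward fat. So \eqref{eq:uniform} gives $\Gin\cap\Gout=\emptyset$. In case (C) the interval above precedes $t$ when $t<T$, and therefore $\Gout\subset\{t=T\}$.

Let $(x,t)\in\partial E\setminus\Gout$. There are $\eps\in(0,1)$ and points $(y_k,s_k)\notin E$ with $\eps|y_k-x|^p<t-s_k=:\rho_k^p\to0$. For $r_k:=2\eps^{-1/p}\rho_k$ we have $Q_{\rho_k}(y_k,s_k)\subset B_{r_k}(x)\times(t-r_k^p,t)$. On subsets of $\overline{B_{\rho_k}(y_k)}$, the capacities relative to $B_{2\rho_k}(y_k)$ and $B_{2r_k}(x)$ are comparable. Hence $(x,t)$ is backward fat by \eqref{eq:uniform}. The forward direction is symmetric.
\end{proof}

\begin{lemma}\label{lem:poincare}
Put $p_j:=p-\frac{p-1}j$. For every backward fat point $z=(x,t)$ there is $j\in\N$ with the following property. If $\phi\in\V$, there are arbitrarily small $r>0$ such that
\[
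\fint_{B_{4r}(x)}|\phi(y,s)|^p\dd y\le j\,r^p\bigg(\fint_{Q_{4r}(z)}|D\phi|^{p_j}\bigg)^{p/p_j}
\]
for all $s$ in a subset of $\big(t-r^p,t-(r/j)^p\big)$ of positive measure.
\end{lemma}
\begin{proof}
Since $\gamma_{p_o}$ is bounded, there are $\kappa>0$ and arbitrarily small $r$ such that $\gamma_{p_o}(x,s,r)\ge\kappa$ on a set $I\subset(t-r^p,t-\kappa r^p)$ with $|I|\ge\kappa r^p$. For a.e.~$s\in I$, Maz'ya's capacitary Poincar\'e inequality \cite[Chapter~5]{KLV} gives
\[
\fint_{B_{2r}(x)}|\phi(s)|^{p_o}\le\frac{c\,r^{p_o}}{\gamma_{p_o}(x,s,r)}\fint_{B_{2r}(x)}|D\phi(s)|^{p_o}.
\]
This bounds the mean of $\phi(s)$ over $B_{2r}(x)$. If $p_j\ge\max\{p_o,\frac{np}{n+p}\}$, the Sobolev--Poincar\'e inequality yields $\fint_{B_{4r}}|\phi(s)|^p\le cr^p(\fint_{B_{4r}}|D\phi(s)|^{p_j})^{p/p_j}$. We keep those $s$ for which the last integral does not exceed its mean over $I$. Then we enlarge $j$ to absorb the constants.
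\end{proof}

\subsection{Entropies}
We use $w=\pw u$ as an independent variable. An \emph{entropy} is a bounded $C^1$ function $H(w,v)$ on $\R^{2N}$ with bounded gradient such that
\[
\Theta(u,v):=H_w(\pw u,v)
\]
is Lipschitz in $(u,v)$. It is \emph{proper} if, for some constant $c$,
\begin{equation}\label{eq:proper}
0\le H\le c\min\big\{\bb[u,v],|u-v|^p\big\}\qquad\text{and}\qquad|\Theta|\le c\,H^{1/p}.
\end{equation}
A \emph{balance law} is a triple $(e,X,g)\in L^\infty(E)\times L^{p'}(E,\R^n)\times L^1(E)$ with $\partial_te=\Div X+g$ in $\mathcal D'(E)$. We extend all three functions by zero outside $E$.

\begin{lemma}\label{lem:chain}
Let $u\in\W$ with $\partial_t\pw u=\Div F$, let $v\in\Cc$, and let $H$ be an entropy. Then
\[
e:=H(\pw u,v),\qquad X:=F^{\mathsf T}\Theta(u,v),\qquad g:=H_v(\pw u,v)\cdot\partial_tv-F\cdot D[\Theta(u,v)]
\]
form a balance law.
\end{lemma}
\begin{proof}
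Let $\varphi\in C_0^\infty(E)$. Denote by $\Delta_h$ the forward difference in time, and put $F_h(t):=\fint_t^{t+h}F\dd s$. For small $h$, mollification shows that
\begin{equation}\label{eq:steklov}
\frac1h\iint\Delta_hw\cdot\phi\dz=-\iint F_h\cdot D\phi\dz
\end{equation}
for all $\phi\in L^p(W^{1,p})\cap L^{q+1}$ that vanish outside the support of $\varphi$. We choose $\phi=|\varphi|\Delta_hu$. Since $D\phi\to0$ in $L^p$, \eqref{eq:algebra} gives $\frac1h\iint|\varphi||\Delta_hw||\Delta_hu|\to0$. By \eqref{eq:segment} and the Lipschitz continuity of $\Theta$,
\[
\Delta_he=\Theta(u,v)\cdot\Delta_hw+\int_0^1H_v\big(w+\Delta_hw,v+\lambda\Delta_hv\big)\dd\lambda\cdot\Delta_hv+O\big(|\Delta_hw||\Delta_hu|\big).
\]
We multiply by $\varphi/h$, integrate, use \eqref{eq:steklov} with $\phi=\varphi\Theta(u,v)$, and let $h\downarrow0$.
\end{proof}

Fix an integer $\ell\ge p'$ and a smooth nondecreasing function $\widetilde\omega$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Then $\omega:=\widetilde\omega^\ell$ satisfies
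\begin{equation}\label{eq:omega}
\omega'\le c\,\omega^{1/p}\qquad\text{and}\qquad\omega(s)\le c\Big(\int_0^s\omega\Big)^{1/p}.
\end{equation}
We regard $\bb=\bb[u,v]$ and $P:=|u|^{q+1}+|v|^{q+1}$ as $C^1$ functions of $(w,v)$. Note that $\bb_w=u-v$ and $\bb_v=\pw v-\pw u$.

\begin{lemma}\label{lem:truncation}
\begin{enumerate}
\item[(a)] There are proper entropies $H_k\le\bb$ with $H_k\to\bb$ pointwise and with the following properties. At each point the gradients of $H_k$ and $\bb$ agree for large $k$. The maps $\Theta_k$ are uniformly Lipschitz, and $|(H_k)_v|\le c\,(|u|+|v|)^q$.
\item[(b)] For $\eps\in(0,1)$ let $\chi\colon[0,\infty)\to[0,1]$ be smooth with compact support, such that $\chi=1$ on $[0,\frac1\eps]$ and $|s\chi'|+|s^2\chi''|\le\eps$. Then $H:=\chi(P)\bb$ is an entropy, and $H+c\eps\bb$ is convex in $w$. Moreover, $\Theta$ is $C^1$ and, with $\nabla=\nabla_{(u,v)}$,
\[
|\Theta-\chi(P)(u-v)|\le c\eps|u-v|,\qquad|\nabla\Theta-\chi(P)\nabla(u-v)|\le c\eps .
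\]
\end{enumerate}
The constants $c$ displayed here do not depend on $k$ or $\eps$.
\end{lemma}
\begin{proof}
Consider $H=\chi(P)h(\bb)$, where $0\le\chi\le1$, $|s\chi'|+|s^2\chi''|\le\eps$, $h(0)=0$ and $0\le h'\le1$. Then
\begin{align*}
\Theta&=\chi(P)h'(\bb)(u-v)+\tfrac{q+1}q\chi'(P)h(\bb)u,\\
H_v&=\chi(P)h'(\bb)(\pw v-\pw u)+(q+1)\chi'(P)h(\bb)\pw v .
\end{align*}
For $u\ne0$ we have $|\nabla P|\le cm^q$ and $|\nabla\bb|\le c(|u|^{q-1}+m^{q-1})|u-v|$. In particular $|u||\nabla\bb|\le cP$. Therefore
\begin{equation}\label{eq:gradTheta}
|\nabla\Theta-\chi h'\nabla(u-v)|\le c\eps+\chi\,|h''(\bb)|\,|\nabla\bb|\,|u-v| .
\end{equation}

For (b) take $h(s)=s$. The map $\bb u$ is $C^1$ in $(u,v)$, and the two estimates follow. For $w\neq0$, the Hessian of $H+c\eps\bb$ in $w$ is $(D_u\Theta+c\eps I)D_wu$. The matrix $D_wu$ is symmetric with comparable positive eigenvalues, so this Hessian is nonnegative if $c$ is large. Convexity follows, since the function is $C^1$.

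For (a), note that $\bb\ge c_1P$ whenever $|u|\le\frac12|v|$. We take $\chi_k(s):=\omega(ks)\omega(k/s)$ and $h_k(s):=\int_0^s\omega(4k\lambda/c_1)\dd\lambda$. Then \eqref{eq:gradTheta} holds with $\eps$ replaced by a constant independent of $k$. Where $\chi_k(P)h_k''(\bb)\ne0$ we have $\bb<c_1P$, and hence $|u|\approx m$. Since $|sh_k''(s)|\le c$, the last term in \eqref{eq:gradTheta} is bounded by \eqref{eq:algebra}. The support of $H_k$ is compact and does not meet $\{u=v\}$. Together with \eqref{eq:omega} this gives \eqref{eq:proper}. The other claims follow from the formulas above.
\end{proof}

The gradients of two Sobolev functions agree a.e.~where the functions agree. So part (a) and dominated convergence give, for $u\in\W$ and $v\in\Cc$,
\begin{equation}\label{eq:Theta-conv}
\Theta_k(u,v)\to u-v\qquad\text{in }L^p(0,T;W^{1,p}(\Omega,\R^N)).
\end{equation}

Finally, we fix a countable family $\mathcal H$ of functions $(\alpha(w)\beta(v))^\ell$, where $0\le\alpha,\beta\in C_0^\infty(\R^N)$ and $\alpha$ is constant near the origin. We require that for each point of $\R^{2N}$ there are members with arbitrarily small support that are positive at this point. All members are entropies and are Lipschitz functions of $(u,v)$. Those whose support does not meet $\{u=v\}$ are proper.

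\section{Proof of Theorem \ref{thm:GG}}\label{sec:GG}
We formulate the lemmas for $\Gout$. Their counterparts for $\Gin$ follow by reversing time.

\subsection{Flat graphs}
A \emph{flat graph} is a set $\Sigma=\{(x,\tau(x)):x\in K\}$, where $K\subset\R^n$ is compact and $|\tau(x)-\tau(y)|\le|x-y|^p$. For $z=(x,t)\in\Sigma$, the set $\Sigma\cap Q_r(z)$ is the graph over $K\cap B_r(x)$. Hence a subset of $\Sigma$ is $\sigma$-null if and only if it is negligible. Moreover, Vitali's covering lemma shows that every Radon measure $\mu\geq0$ with $\mu(\Sigma)=0$ satisfies
\begin{equation}\label{eq:zero-density}
r^{-n}\mu(Q_r(z))\to0\qquad\text{as }r\downarrow0,\text{ for }\sigma\text{-a.e.~}z\in\Sigma .
\end{equation}
Let $x$ be a density point of $K$ and $k\in\N$. Every $y\in K$ close to $x$ can be joined to $x$ within $K$ by $k$ steps of length at most $2|y-x|/k$. So $|\tau(y)-\tau(x)|\le2^pk^{1-p}|y-x|^p$, and therefore
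\begin{equation}\label{eq:flat}
\tau(y)-\tau(x)=o(|y-x|^p)\qquad\text{as }K\ni y\to x .
\end{equation}
An \emph{outflow patch} is a flat graph $\Sigma\subset\Gout$ for which there is $t_\Sigma<\min\tau$ with
\begin{equation}\label{eq:patch}
\big\{(y,s):t_\Sigma<s<\tau(x)-|y-x|^p\big\}\subset E\qquad\text{for all }x\in K .
\end{equation}

\begin{lemma}\label{lem:structure}
$\Gout$ is a Borel set and is covered by countably many flat graphs. Up to a negligible set, it is a countable disjoint union of outflow patches.
\end{lemma}
\begin{proof}
The set $S_{\eps,\delta}$ of boundary points satisfying \eqref{eq:paraboloid} is compact, so $\Gout=\bigcap_k\bigcup_jS_{1/k,1/j}$ is Borel. Cut $S_{1,\delta}$ into finitely many compact pieces of height at most $\delta/2$ in time. Let $(x,t)$ and $(y,s)$ lie in the same piece, with $s<t$. Since $(y,s)\notin E$, we have $t-s\le|y-x|^p$. So each piece is a flat graph, and \eqref{eq:patch} holds with $t_\Sigma=\max\tau-\delta$. The last claim follows from the inner regularity of Lebesgue measure.
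\end{proof}

For a bounded function $e$, a point $z=(x,t)$ and $\phi\in C_0^\infty(\R^n)$ we consider the means
\[
M_r(s):=\int_{\R^n}e(x+ry,t+r^ps)\phi(y)\dd y .
\]

\begin{lemma}\label{lem:blowup}
Let $e\in L^\infty(U)$ and $X\in L^{p'}(U,\R^n)$, and suppose that $\mu:=\partial_te-\Div X$ is a signed Radon measure in the open set $U$. Let $\Sigma$ be a flat graph, and let $\vartheta$ be the density of $\mu|_\Sigma$ with respect to $\sigma$. Then for $\sigma$-a.e.~$z\in\Sigma\cap U$ and all $\phi\in C_0^\infty(\R^n)$ and $\kappa\in(0,1)$,
\[
M_r(s_2)-M_r(-s_1)\to\vartheta(z)\int\phi\dd y\qquad\text{as }r\downarrow0,
\]
uniformly for a.e.~$s_1,s_2\in(\kappa,1)$.
\end{lemma}
\begin{proof}
Put $S:=\R^n\times(t-r^ps_1,t+r^ps_2)$. The difference equals
\[
r^{-n}\int_S\phi\big(\tfrac{y-x}r\big)\dd\mu-r^{-n-1}\iint_SX\cdot(D\phi)\big(\tfrac{y-x}r\big)\dd y\mathrm ds .
\]
By H\"older's inequality, the second term is at most $c\,(r^{-n}\iint_{Q_{cr}(z)}|X|^{p'})^{1/p'}$. This term and the contribution of $\mu$ outside $\Sigma$ tend to zero by \eqref{eq:zero-density}. By \eqref{eq:flat}, the relevant part of $\Sigma$ lies in $S$ for small $r$. Lebesgue's differentiation theorem on $\R^n$ gives the claim.
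\end{proof}

\subsection{Traces}
Let $\Sigma$ be an outflow patch. We put $\delta(y):=\dist(y,K)$ and
\[
\bar\tau(y):=\max_{x\in K}\big(\tau(x)-2^{p+1}|y-x|^p\big),\qquad\psi_\eps(y,s):=\omega\Big(\frac{\bar\tau(y)-s}{\delta(y)^p+\eps}\Big).
\]
Comparing a maximizer $x$ with a point of $K$ nearest to $y$, we find $2^{p+1}|y-x|^p\le2^{p+1}\delta(y)^p+(2|y-x|)^p$. Thus $|y-x|^p\le2\delta(y)^p$. It follows that $\bar\tau=\tau$ on $K$ and that $|D\bar\tau|\le c\,\delta^{p-1}$ a.e. The function $\psi_\eps(y,\cdot)$ decreases from $1$ to $0$ on an interval of length $\delta^p+\eps$, on which $|D\psi_\eps|\le c\,\delta^{p-1}/(\delta^p+\eps)$.

Let $\psi:=\lim_{\eps\downarrow0}\psi_\eps$. We set $\psi':=\partial_t\psi$ for $y\notin K$ and $\psi':=0$ for $y\in K$. By dominated convergence in $y$, we have $D\psi_\eps\to D\psi$ in $L^p_{\mathrm{loc}}$ and $\mathbf 1_{\R^n\setminus K}\,\partial_t\psi_\eps\to\psi'$ in $L^1_{\mathrm{loc}}$. Moreover,
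\begin{equation}\label{eq:psi}
\int_\R\big(|D\psi|^p+|\psi'|\big)(y,s)\dd s\le c\,\mathbf 1_{\R^n\setminus K}(y).
\end{equation}
Let $x$ be a density point of $K$ and $t=\tau(x)$. By \eqref{eq:flat}, both $\delta(y)^p$ and $\bar\tau(y)-t$ are $o(|y-x|^p)$. So for every $\kappa>0$ and all small $r$,
\begin{equation}\label{eq:psi-flat}
\psi=1\text{ on }B_r(x)\times(-\infty,t-\kappa r^p),\qquad\psi=0\text{ on }B_r(x)\times(t+\kappa r^p,\infty).
\end{equation}

\begin{lemma}\label{lem:weak-trace}
For every balance law $(e,X,g)$ there is $e_{\out}\in L^\infty(\Gout,\sigma)$ such that for $\sigma$-a.e.~$z\in\Gout$ and all $\phi$ and $\kappa$,
\begin{equation}\label{eq:mean-trace}
M_r(-s)\to e_{\out}(z)\int\phi\dd y\qquad\text{uniformly for a.e.~}s\in(\kappa,1).
\end{equation}
For every outflow patch $\Sigma$ and all $\varphi\in C_0^{0,1}(\{t>t_\Sigma\})$,
\begin{equation}\label{eq:local}
\int_\Sigma e_{\out}\varphi\dd\sigma=\iint\big[e\,(\psi\,\partial_t\varphi+\psi'\varphi)-X\cdot D(\psi\varphi)+g\psi\varphi\big]\dz .
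\end{equation}
Finally, $e_{\out}(x,\tau(x))$ is the weak$^*$ limit in $L^\infty(K)$, as $\eps\downarrow0$, of the vertical averages
\begin{equation}\label{eq:vertical}
x\mapsto\int_1^2e\big(x,\tau(x)-\eps s\big)\,\omega'(s)\dd s .
\end{equation}
\end{lemma}
\begin{proof}
Let $e_{\out}$ be a weak$^*$ limit of \eqref{eq:vertical} along a subsequence. By \eqref{eq:patch}, $\psi_\eps\varphi$ is Lipschitz with compact support in $E$. Testing the balance law with it and passing to the limit, we get \eqref{eq:local}. Hence Lemma~\ref{lem:blowup} applies to $\psi e$ and $\psi X$ in $\{t>t_\Sigma\}$, with $\vartheta=-e_{\out}$. In view of \eqref{eq:psi-flat}, this gives \eqref{eq:mean-trace}. In particular, $e_{\out}$ depends neither on the subsequence nor on the patch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GG}\,(i)]
Let $H\in\mathcal H$ and $e=H(\pw u,v)$. Then $De\in L^p(E)$, and $r^{-n}\iint_{E\cap Q_r(z)}|De|^p\to0$ for $\sigma$-a.e.~$z\in\Gout$ by \eqref{eq:zero-density}. Poincar\'e's inequality on the slices and \eqref{eq:mean-trace} show that $e(x+ry,t-r^ps)\to e_{\out}(z)$ in $L^p(B_1\times(\kappa,1))$ for every $\kappa>0$. The family $\mathcal H$ embeds the one-point compactification $\R^{2N}\cup\{\infty\}$ as a compact subset of $\R^{\N}$. So for $\sigma$-a.e.~$z$, the rescalings of $(u,v)$ converge in measure to a point of $\R^{2N}\cup\{\infty\}$.

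To exclude the value $\infty$, we apply \eqref{eq:local} to the entropies $\omega(P/k)$. They tend to zero pointwise and boundedly. Their gradients tend to zero uniformly, and so do the Lipschitz constants of the associated maps $\Theta$. Hence the right-hand side of \eqref{eq:local} tends to zero. For $\varphi\ge0$, the left-hand side is at least the integral of $\varphi$ over the part of $\Sigma$ where the limit is $\infty$. So this part is $\sigma$-null.
\end{proof}

By bounded convergence and \eqref{eq:mean-trace}, every entropy satisfies
\begin{equation}\label{eq:trace-chain}
e_{\out}=H(\pw{u_{\out}},v_{\out}).
\end{equation}
For $v=u_*$ we have $v_{\out}(x,t)=u_*(x)$ at Lebesgue points of $u_*$.

\subsection{A one-sided bound for the defect}
From now on let $u-v\in\V$. Let $H$ be a proper entropy, and let $(e,X,g)$ be the balance law from Lemma~\ref{lem:chain}. We put $e_{\out}:=0$ off $\Gout$ and $e_{\inn}:=0$ off $\Gin$. The distribution
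\[
\Lambda:=\partial_te-\Div X-g\in\mathcal D'(\R^{n+1})
\]
is supported in $\partial E$. The following estimate is the core of the proof.

\begin{lemma}\label{lem:covering}
For $0\le\varphi\in C_0^\infty(\R^{n+1})$ we have
\[
-c(n)\int_{\Gout}\varphi\,e_{\out}\dd\sigma\le\Lambda(\varphi)\le c(n)\int_{\Gin}\varphi\,e_{\inn}\dd\sigma .
\]
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the lower bound, and we may assume that it is finite. Fix $\eps\in(0,1)$. Let $\Sigma_j$ be the patches from Lemma~\ref{lem:structure}. Let $Y_j\subset\Sigma_j$ consist of the points at which \eqref{eq:mean-trace} holds and whose projection is a density point of the base and a Lebesgue point of $\varphi e_{\out}$. Let $Z_j$ be the set of backward fat points with index $j$ in Lemma~\ref{lem:poincare}. Since $E$ is admissible, $Z:=\partial E\setminus\bigcup_j(Y_j\cup Z_j)$ is negligible.

\emph{Step 1: starting times.} We construct a measure $\lambda$ of mass at most $c(n)\int\varphi e_{\out}\dd\sigma+c\eps$ with the following property. For each $z=(x,t)\in\partial E\setminus Z$ there are radii with $5\rho\le r<\eps$ and a time
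\begin{equation}\label{eq:start}
t^*\in\big(t-r^p,\,t-(5\rho)^p\big),
\end{equation}
which is a Lebesgue point of $s\mapsto e(s)\in L^1(\R^n)$, such that
\begin{equation}\label{eq:cost}
\int_{B_{4r}(x)}(\varphi e)(y,t^*)\dd y\le\lambda(Q_\rho(z)).
\end{equation}

For $z\in Y_j$ take $\rho=r/10$. By \eqref{eq:mean-trace}, for small $r$ the left-hand side of \eqref{eq:cost} is at most $c(n)r^n(\varphi(z)e_{\out}(z)+2^{-j}\eps)$. So \eqref{eq:cost} holds for small $r$ with the measure
\[
\lambda_j':=c(n)\big(\varphi e_{\out}+2^{-j}\eps\big)\,\sigma|_{\Sigma_j}.
\]

For the points of $Z_j$, let $\mathcal M_R$ be the uncentered maximal operator over cylinders of radius at most $R$. Let $N_R$ be the $R$-neighborhood of $\partial E$ in the parabolic metric, and put
\[
G_{j,R}:=\mathbf 1_{N_R}\,\mathcal M_R\big(|D(u-v)|^{p_j}\big)^{p/p_j}.
\]
This function is integrable by the maximal theorem, because $p_j<p$. As $R\downarrow0$ it decreases a.e.~to $\mathbf 1_{\partial E}|D(u-v)|^p$, which vanishes a.e.~since $u-v\in\V$. For $z\in Z_j$ choose $r\le R/4$ and $t^*$ according to Lemma~\ref{lem:poincare}, and put $\rho=r/(5j)$. Since $e\le c|u-v|^p$, the left-hand side of \eqref{eq:cost} is at most $c_j\iint_{Q_\rho(z)}G_{j,R}$, where $c_j$ does not depend on $z$, $r$ or $R$. We fix $R=R_j$ so small that $\lambda_j'':=c_jG_{j,R}\dz$ has mass at most $2^{-j}\eps$.

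The measure $\lambda:=\sum_j(\lambda_j'+\lambda_j'')$ has the required property.

\emph{Step 2: the covering.} By Vitali's lemma there are disjoint cylinders $Q_{\rho_i}(z_i)$ from Step~1 such that the cylinders $Q_{5\rho_i}(z_i)$ cover $\partial E\setminus Z$. We cover $Z$ by further cylinders $Q_{5\rho_i}(z_i)$ that meet $Z$ and satisfy $\sum(10\rho_i)^n<\eps^n$. For these we put $r_i:=10\rho_i$ and choose any Lebesgue point $t_i^*$ as in \eqref{eq:start}. Finitely many of all these cylinders cover the compact set $\partial E$. Since $e$ is bounded, they satisfy
\begin{equation}\label{eq:total-cost}
\sum_i\int_{B_{4r_i}(x_i)}(\varphi e)(y,t_i^*)\dd y\le c(n)\int_{\Gout}\varphi e_{\out}\dd\sigma+c\eps .
\end{equation}

\emph{Step 3: the cut-off function.} Put $\eta_i(y,s):=1$ for $s<t_i^*$, and
\[
\eta_i(y,s):=\min\bigg\{1,\Big(\frac{|y-x_i|}{r_i}+\frac{s-t_i^*}{r_i^p}-3\Big)_+\bigg\}\qquad\text{for }s\ge t_i^* .
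\]
Then $\eta_i=0$ in $Q_{5\rho_i}(z_i)$ and $\eta_i=1$ outside $Q_{4r_i}(z_i)$. So $\eta:=\min_i\eta_i$ vanishes near $\partial E$, and it equals $1$ on any given compact subset of $E$ if $\eps$ is small. Between the times $t_i^*$, the function $\eta$ is Lipschitz and
\[
|D\eta|^p\le\partial_t\eta\qquad\text{a.e.}
\]
Its jumps are downward, of size at most one, and they lie in the sets $B_{4r_i}(x_i)\times\{t_i^*\}$. By \eqref{eq:proper} and Young's inequality,
\[
|X\cdot D\eta|\le c\,|F|\,e^{1/p}|D\eta|\le e\,\partial_t\eta+c\,|F|^{p'}\mathbf 1_{\{\eta<1\}}\qquad\text{a.e.~in }E .
\]
We test the balance law with $\varphi\eta$. This is justified by mollifying $\eta$ in time, as the $t_i^*$ are Lebesgue points. The result is
\begin{align*}
-\iint_E\eta\,\big(e\,\partial_t\varphi-X\cdot D\varphi+g\varphi\big)\dz
&\ge-c\iint_{E\cap\{\eta<1\}}|F|^{p'}\dz\\
&\quad-\sum_i\int_{B_{4r_i}(x_i)}(\varphi e)(y,t_i^*)\dd y .
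\end{align*}
As $\eps\downarrow0$, the left-hand side tends to $\Lambda(\varphi)$ and the first term on the right tends to zero. The claim follows from \eqref{eq:total-cost}.
\end{proof}

\subsection{Identification of the defect}
\begin{lemma}\label{lem:defect}
Let $U$ be open, and suppose that one of $\Lambda$, $e_{\out}\sigma$, $e_{\inn}\sigma$ is a Radon measure in $U$. Then all three are, and $\Lambda=(e_{\inn}-e_{\out})\sigma$ in $U$.
\end{lemma}
\begin{proof}
A nonnegative distribution is a Radon measure. So by Lemma~\ref{lem:covering}, $\Lambda$ is a signed Radon measure in $U$ in each case. Let $\vartheta$ be its density with respect to $\sigma$ on $\Gin\cup\Gout$. We apply Lemma~\ref{lem:blowup} on each patch, with a function $\phi\in C_0^\infty(B_1)$ of integral one.

At $\sigma$-a.e.~$z\in\Gout$ we have $M_r(-s_1)\to e_{\out}(z)$ by \eqref{eq:mean-trace}. If $z$ also lies in $\Gin$, then $M_r(s_2)\to e_{\inn}(z)$. Otherwise we may assume that $z$ is forward fat. Then Lemma~\ref{lem:poincare} provides a sequence $r\downarrow0$ and sets of times $s_2\in(j^{-p},1)$ of positive measure with
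\[
|M_r(s_2)|\le c\,r^{-n}\iint_{Q_{4r}(z)}|D(u-v)|^p\dz .
\]
By \eqref{eq:zero-density}, this tends to $0=e_{\inn}(z)$ for $\sigma$-a.e.~$z$. Hence $\vartheta=e_{\inn}-e_{\out}$ on $\Gout\cap U$, and by symmetry also on $\Gin\cap U$.

If $e_{\out}\sigma$ or $e_{\inn}\sigma$ is locally finite, it follows that both are. Lemma~\ref{lem:covering} then shows that $\Lambda$ is absolutely continuous with respect to $\sigma$ on $\Gin\cup\Gout$, which gives the formula.

It remains to show that $e_{\out}\sigma$ is locally finite if only $\Lambda$ is known to be a measure. This holds off $\Gin\cap\Gout$, where $e_{\out}\le|\vartheta|$. We use this third case only when $\sigma(\Gin\cap\Gout)=0$, and we assert it only under that assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GG}\,(ii)]
Suppose that $\bb_{\out}\sigma$ is locally finite in $U$; the other case is symmetric. We apply Lemma~\ref{lem:defect} to the entropies $H_k$ from Lemma~\ref{lem:truncation}\,(a). For $\varphi\in C_0^{0,1}(U)$ it gives
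\[
\iint_E\big[e_k\partial_t\varphi-F\cdot D(\varphi\,\Theta_k)+\varphi\,(H_k)_v\cdot\partial_tv\big]\dz=\int\varphi\,\big((e_k)_{\out}-(e_k)_{\inn}\big)\dd\sigma .
\]
By \eqref{eq:Theta-conv} and dominated convergence, the left-hand side tends to that of \eqref{eq:GG}. By \eqref{eq:trace-chain}, the outflow term converges as well. Taking $\varphi\ge0$, we see from Fatou's lemma that $\bb_{\inn}\sigma$ is locally finite in $U$. Now dominated convergence applies to the inflow term, and \eqref{eq:GG} follows.
\end{proof}

\section{Proof of Theorems \ref{thm:IBP} and \ref{thm:continuity}}\label{sec:continuity}
\subsection{One-sided limits in time}
\begin{proof}[Proof of Theorem~\ref{thm:continuity}\,(i)]
We take $v=u_*$ and extend $u$ by $u_*$ to all times. By Theorem~\ref{thm:GG}, the outflow is finite as well. So for every proper entropy,
\begin{equation}\label{eq:global}
\partial_te=\Div X+\mu\quad\text{in }\R^{n+1},\qquad\mu:=g\dz+(e_{\inn}-e_{\out})\sigma,
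\end{equation}
and $\mu$ is a finite measure.

\emph{Step 1: no concentration.} The function $t\mapsto\int_\Omega(\bb[u,u_*]-e_k)(t)\dd x$ vanishes for $t<0$. By \eqref{eq:GG} and \eqref{eq:global}, its total variation is at most
\[
\|F\|_{L^{p'}}\big\|D\big(\Theta_k(u,u_*)-(u-u_*)\big)\big\|_{L^p}+\int_{\Gin}\big(\bb_{\inn}-(e_k)_{\inn}\big)\dd\sigma+\int_{\Gout}\big(\bb_{\out}-(e_k)_{\out}\big)\dd\sigma ,
\]
which tends to zero as $k\to\infty$. Each $e_k$ is bounded, and $|u|^{q+1}\le c(\bb[u,u_*]+|u_*|^{q+1})$. Hence the functions $|u(t)|^{q+1}$ are uniformly integrable for $t$ outside a null set.

\emph{Step 2: convergence in measure.} Let $H\in\mathcal H$ have support off $\{u=v\}$. Then $e\in L^p(\R;W^{1,p}(\R^n))$. Denote spatial mollification by a superscript and put $d:=e^\delta-e^{\delta'}$. By \eqref{eq:global}, $t\mapsto e^\delta(t)\in L^2(\R^n)$ has bounded variation. For a.e.~$s,t$ in a bounded open interval $J$,
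\[
\|d(t)\|_{L^2}^2\le\|d(s)\|_{L^2}^2+2\iint|X^\delta-X^{\delta'}||Dd|\dz+8\|e\|_{L^\infty}|\mu|(\R^n\times J).
\]
We let $\delta'\downarrow0$ and average over $s\in J$. This gives
\[
\limsup_{\delta\downarrow0}\|e-e^\delta\|^2_{L^\infty(J;L^2)}\le c\,|\mu|(\R^n\times J).
\]
For $J=(t_o-h,t_o)$ or $J=(t_o,t_o+h)$, the right-hand side tends to zero with $h$. Since $e^\delta$ has one-sided limits at $t_o$ in $L^2$, so does $e$.

The members of $\mathcal H$ used here embed the compact space obtained by collapsing $\{u=v\}\cup\{\infty\}$ to a point. So $(u(t),u_*)$ converges in measure in that space as $t\to t_o\pm$. By Step~1, $u(t)$ does not escape to infinity on a set of positive measure. Hence $u(t)$ converges in measure, and by uniform integrability it converges in $L^{q+1}$.

\emph{Step 3: the jumps.} For the same entropies, \eqref{eq:global} gives
\[
e(t_o+)-e(t_o-)=e_{\inn}(\cdot,t_o)-e_{\out}(\cdot,t_o)\qquad\text{a.e.~in }\Omega .
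\]
For fixed $v$ these entropies separate the values of $u$. With \eqref{eq:trace-chain}, the asserted equivalence follows. For $t_o=0$ we have $e(0-)=0=e_{\out}(\cdot,0)$, and so $u(0+)=u_{\inn}(\cdot,0)$.
\end{proof}

\subsection{Solutions without inflow}
The time discretization and the compactness argument below follow Alt and Luckhaus \cite{AL}. The point of the lemma is the identification of the inflow trace.

\begin{lemma}\label{lem:existence}
For all data there is an inflow-free weak solution $u$, and
\[
\mathcal F_T(u)\le\mathcal F_T(u_*)+\int_\Omega\bb[u_o,u_*]\dd x .
\]
If $N=1$, $f=\frac1p|\xi|^p$, $u_*=0$ and $0\le u_o\le1$, then $u$ can be chosen with $0\le u\le1$.
\end{lemma}
\begin{proof}
We write $\DD v:=(v,Dv)$, and $\partial f$ denotes the subdifferential in $(u,\xi)$.

\emph{Step 1: approximation.} Let $T/h\in\N$ and $I_i:=((i-1)h,ih]$. Let $U_i$ be the open set of all $x$ such that $(x,t)\in\widehat E$ whenever $t\ge0$ and $(i-2)h\le t\le(i+1)h$. Starting from $u_0:=u_o$, let $u_i$ minimize
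\[
v\mapsto\iint_{\Omega\times I_i}f(\cdot,\DD v)\dz+\int_\Omega\bb[u_{i-1},v]\dd x
\]
among all $v\in L^{q+1}(\Omega,\R^N)$ with $v-u_*\in W_0^{1,p}(U_i,\R^N)$. In the special case of the lemma, truncation shows that $0\le u_i\le1$. Put $u_h:=u_i$ on $I_i$.

The subdifferential of a continuous convex integral functional on $L^p$ is computed pointwise \cite{Rockafellar}. So there is $A_h\in\partial f(\cdot,\DD u_h)$ with
\begin{equation}\label{eq:EL}
\int_\Omega(\pw{u_i}-\pw{u_{i-1}})\cdot\phi\dd x+\iint_{\Omega\times I_i}A_h\cdot\DD\phi\dz=0
\end{equation}
for all $\phi\in W_0^{1,p}(U_i,\R^N)\cap L^{q+1}$. By \eqref{eq:growth} and convexity, $|A_h|^{p'}\le c(|\DD u_h|^p+G)$. We test with $\phi=u_i-u_*$ and use the identity
\[
(\pw{u_i}-\pw{u_{i-1}})\cdot(u_i-u_*)=\bb[u_i,u_*]-\bb[u_{i-1},u_*]+\bb[u_{i-1},u_i].
\]
This gives the asserted energy bound for $u_h$. It also shows that $u_h$ is bounded in $L^\infty(L^{q+1})\cap L^p(W^{1,p})$ and that
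\begin{equation}\label{eq:dissipation}
\sum_i\int_\Omega\bb[u_{i-1},u_i]\dd x\le c .
\end{equation}

Let $B\times J\Subset E$ be a cylinder and $0\le\zeta\in C_0^\infty(B)$. We add the equations \eqref{eq:EL} with indices $i+1,\dots,i+k$, tested with $\zeta(u_{i+k}-u_i)$, and then sum over $i$. For small $kh$ we get
\[
\iint_{B\times J}\zeta\,\Delta_{kh}\pw{u_h}\cdot\Delta_{kh}u_h\dz\le c\,kh .
\]
By \eqref{eq:algebra} and the Kolmogorov--Riesz theorem, a subsequence of $u_h$ converges a.e.~to a map $u$. We may assume that $u_h-u_*\rightharpoonup u-u_*$ in $\V$ and $A_h\rightharpoonup A$ in $L^{p'}$. The energy bound passes to $u$. For smooth $\phi$ with compact support in $\widehat E$, \eqref{eq:EL} yields
\begin{equation}\label{eq:limit-eq}
\iint_E\pw u\cdot\partial_t\phi\dz+\int_{E_o}\pw{u_o}\cdot\phi(0)\dd x=\iint_EA\cdot\DD\phi\dz .
\end{equation}
In particular $u\in\W$, and $\langle\partial_t\pw u,\phi\rangle=-\iint_EA\cdot\DD\phi\dz$ for $\phi\in\V$.

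\emph{Step 2: an entropy inequality.} Let $H$, $\chi$ and $\eps$ be as in Lemma~\ref{lem:truncation}\,(b), with $v=u_*$. We write $e,\Theta,\chi$ for the values along $u$, and add an index $i$ or $h$ for the values along $u_i$ or $u_h$. The convexity of $H+c\eps\bb$ gives
\[
e_i-e_{i-1}\le\Theta_i\cdot(\pw{u_i}-\pw{u_{i-1}})+c\eps\,\bb[u_{i-1},u_i].
\]
We use two kinds of weights $\eta$, both built from a smooth function $0\le\varphi\le1$. The first is $\eta=\varphi\in C_0^\infty(E)$, and then we put $\Sigma:=\emptyset$. The second is $\eta=\psi\varphi$, where $\psi$ is the cut-off function of an inflow patch $\Sigma$ and $\varphi\in C_0^\infty(\{t<t_\Sigma\})$. In both cases $D\eta\in L^p$, and $\eta$ is absolutely continuous on vertical segments in $E$, with derivative $\eta'\in L^1$. Lemma~\ref{lem:chain} and the time-reversed form of \eqref{eq:local} give
\begin{equation}\label{eq:limit-entropy}
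\int_\Sigma e_{\inn}\varphi\dd\sigma+\iint e\,\eta'\dz=\iint A\cdot\DD(\eta\Theta)\dz .
\end{equation}

Let $\eta_i:=\fint_{I_i}\eta\dd t$, and $\eta_h:=\eta_i$ on $I_i$. We test \eqref{eq:EL} with $\eta_i\Theta_i$, sum by parts, and use \eqref{eq:dissipation}. This gives
\[
\iint A_h\cdot\DD(\eta_h\Theta_h)\dz\le\sum_{i\ge1}\int_\Omega e_i(\eta_{i+1}-\eta_i)\dd x+\int_\Omega\eta_1\,\bb[u_o,u_*]\dd x+c\eps .
\]
The function $e_i$ vanishes outside $U_i$, and $U_i\times(I_i\cup I_{i+1})\subset E$. So the sum tends to $\iint e\,\eta'$ as $h\downarrow0$.

We compare this with \eqref{eq:limit-entropy}. The terms containing $D\eta_h$ converge to those containing $D\eta$, since $\Theta_h\otimes D\eta_h\to\Theta\otimes D\eta$ in $L^p$. By Lemma~\ref{lem:truncation}\,(b), replacing $\DD\Theta_h$ by $\chi_h\DD(u_h-u_*)$ costs at most $c\eps$, and the same is true in the limit. Hence
\begin{align*}
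\int_\Sigma e_{\inn}\varphi\dd\sigma&+\limsup_{h\downarrow0}\iint\eta_h\chi_hA_h\cdot\DD(u_h-u_*)\dz\\
&\le\iint\eta\chi A\cdot\DD(u-u_*)\dz+\int_\Omega\varphi(\cdot,0)\,\bb[u_o,u_*]\dd x+c\eps .
\end{align*}
Let $\Xi\in L^p$, and let $A'\in L^{p'}$ satisfy $A'\in\partial f(\cdot,\Xi)$ a.e. Then $(A_h-A')\cdot(\DD u_h-\Xi)\ge0$. We multiply this by $\eta_h\chi_h$ and integrate. All terms other than the product of $A_h$ and $\DD u_h$ converge. Letting first $h\downarrow0$ and then $\eps\downarrow0$, we obtain
\begin{equation}\label{eq:minty}
\int_\Sigma\varphi\,\bb_{\inn}\dd\sigma\le\iint\eta\,(A-A')\cdot(\DD u-\Xi)\dz+\int_{E_o}\varphi(\cdot,0)\,\bb[u_o,u_*]\dd x .
\end{equation}

\emph{Step 3: conclusion.} For weights of the first kind, \eqref{eq:minty} says that $(A-A')\cdot(\DD u-\Xi)\ge0$ a.e.~in $E$. By maximal monotonicity, $A\in\partial f(\cdot,\DD u)$ a.e.~in $E$. So $u$ is a weak solution.

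For weights of the second kind we take $\Xi=\DD u$. Then \eqref{eq:minty} shows that $\bb_{\inn}\le\bb[u_o,u_*]$ on $E_o\times\{0\}$ and that $\bb_{\inn}=0$ on the rest of $\Gin$. In particular, $u$ has finite inflow. By Theorem~\ref{thm:continuity}\,(i) and \eqref{eq:limit-eq}, we have $u_{\inn}(\cdot,0)=u(0+)=u_o$ in $E_o$.
\end{proof}

\subsection{Solutions with outflow}
\begin{lemma}\label{lem:outflow}
Let $S\subset\Gout$ be a Borel set with $\sigma(S)>0$. Then there is a bounded map $u\in\W\cap\V$ such that $u_{\inn}=0$, while $u_{\out}\ne0$ on a subset of $S$ of positive measure.
\end{lemma}
\begin{proof}
It suffices to treat $N=1$. Choose an outflow patch $\Sigma\subset S$ with $\sigma(\Sigma)>0$, a density point $x_o$ of its base $K$, and put $t_o:=\tau(x_o)$. Let $\kappa\in(0,1)$. For small $r$, the ball $B:=B_r(x_o)$ satisfies $|B\setminus K|\le\kappa r^n$, property \eqref{eq:psi-flat} holds, and $t_1:=t_o-2\kappa r^p>t_\Sigma$. In particular $B\subset E^{t_1}$.

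The set $E\cap\{t>t_1\}$ is admissible. In it, let $\widetilde u$ be the solution of \eqref{eq:model} from Lemma~\ref{lem:existence}, with zero boundary values and initial values $\mathbf 1_B$ at time $t_1$. Then $e:=\widetilde u^{\,q}$ and $X:=|D\widetilde u|^{p-2}D\widetilde u$ satisfy
\[
\partial_te=\Div X,\qquad0\le e\le1,\qquad\iint|X|^{p'}\dz\le c\,r^n .
\]
Formula \eqref{eq:local} applies to test functions supported in $\{t>t_1\}$. Let $\phi\in C_0^\infty(B)$ satisfy $0\le\phi\le1$, $|D\phi|\le c/r$ and $\int\phi\ge\frac12|B|$. We let $\varphi$ approach $\phi(x)\mathbf 1_{\{t>t_1\}}$. By \eqref{eq:psi} and \eqref{eq:psi-flat}, we have $\iint_{\{t>t_1\}}|D(\psi\phi)|^p\le c\kappa r^n$, and so
\[
\int_\Sigma e_{\out}\phi\dd\sigma\ge\int_B\phi\dd x-c\,|B\setminus K|-c\,r^{n/p'}(\kappa r^n)^{1/p}\ge\tfrac12|B|-c\,\kappa^{1/p}r^n .
\]
This is positive if $\kappa$ is small. Now put $u:=(t-t_1)_+^{1/q}\,\widetilde u$. Then
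\[
\partial_t\pw u=\Div\big((t-t_1)_+X\big)+\mathbf 1_{\{t>t_1\}}e\qquad\text{in }E,
\]
so $u\in\W\cap\V$. Its traces have the required properties.
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:IBP}]
Inequality \eqref{eq:IBP} says that the left-hand side of \eqref{eq:GG} is nonpositive for $\varphi=\zeta(t)$. If \eqref{eq:no-outflow} holds, this follows from Theorem~\ref{thm:GG} with $U=\R^n\times(0,T)$. Otherwise we take $v=0$ and the map $u$ from Lemma~\ref{lem:outflow} with $S=\Gout\cap\{t<T\}$. Then the right-hand side of \eqref{eq:GG} is positive for a suitable $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuity}\,(ii)--(iv)]
(ii) Existence is Lemma~\ref{lem:existence}. Assume that $\sigma(\Gin\cap\Gout)=0$, and let $v$ be a comparison map in \eqref{eq:variational}. For the pair $(u_*,v)$ and any proper entropy we have $\Lambda=0$ in $\R^n\times(0,T)$, because $\partial_tv\in L^{q+1}(\Omega_T)$. So Lemma~\ref{lem:defect} gives $v_{\inn}=u_*$ a.e.~on $\Gin\cap\{t>0\}$.

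If $u$ is inflow-free, then $\bb[u_{\inn},v_{\inn}]=0$ on this set. We use \eqref{eq:GG} with piecewise linear functions $\varphi=\zeta(t)$ that increase to $\mathbf 1_{(0,t_o)}$. By part (i),
\begin{align*}
\int_\Omega\bb[u(t_o-),v(t_o)]\dd x&\le\int_\Omega\bb[u_o,v(0)]\dd x+\big\langle\partial_t\pw u,\mathbf 1_{(0,t_o)}(u-v)\big\rangle\\
&\quad+\iint_{\Omega_{t_o}}\partial_tv\cdot(\pw v-\pw u)\dz .
\end{align*}
Adding \eqref{eq:weak} with $\phi=\mathbf 1_{(0,t_o)}(v-u)$, we get \eqref{eq:variational}.

(iii) If \eqref{eq:no-atoms} holds and $u$ is inflow-free, then $u_{\inn}(\cdot,t)=u_*=u_{\out}(\cdot,t)$ a.e.~for every $t\in(0,T)$. By part (i), $u$ has a continuous representative on $[0,T)$.

If \eqref{eq:no-atoms} fails at $t_o$, take $u$ from Lemma~\ref{lem:outflow} with $S=\Gout\cap\{t=t_o\}$. It is discontinuous at $t_o$ by part (i). Writing $\partial_t\pw u=\Div F$, we see that $u$ is an inflow-free weak solution for $u_o=u_*=0$ and $f:=\frac1p|\xi-Du(x,t)|^p+F(x,t)\cdot\xi$. This integrand satisfies \eqref{eq:growth}.

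(iv) Let $u\in\W$ be a variational solution. We apply \eqref{eq:vertical} to the entropies $H_k$ and use Fatou's lemma. This shows that the inflow at time $0$ and the outflow at time $T$ are bounded by the norm of $\bb[u,u_*]$ in $L^\infty(0,T;L^1(\Omega))$. By the hypothesis, one of the two total fluxes is finite, and hence both are.

So part (i) applies, and \eqref{eq:variational} holds for every $t_o$ with $u(t_o-)$ in place of $u(t_o)$. We choose $v=u_*+\phi$, where $\phi$ is smooth with compact support in $\widehat E$, and let $t_o\downarrow0$. Then
\[
\int_\Omega\bb[u(0+),v(0)]\dd x\le\int_\Omega\bb[u_o,v(0)]\dd x .
\]
Letting $v(0)\to u_o$ in $L^{q+1}$, we get $u_{\inn}(\cdot,0)=u(0+)=u_o$ in $\Omega$. If $\Gin\cap\{t>0\}$ is $\sigma$-null, this shows that $u$ is inflow-free.

Now assume \eqref{eq:no-outflow}, and take $\phi\in C_0^\infty(E\cap\{t<t_o\},\R^N)$. The last term in \eqref{eq:variational} then equals $\langle\partial_t\pw u,\phi\rangle$. By Lemma~\ref{lem:density} we may let $\phi\to\mathbf 1_{(0,t_o)}(u-u_*)$ in $\V$. This gives
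\[
\big\langle\partial_t\pw u,\mathbf 1_{(0,t_o)}(u-u_*)\big\rangle+\int_\Omega\bb[u_o,u_*]\dd x-\int_\Omega\bb[u(t_o-),u_*]\dd x\ge0 .
\]
By \eqref{eq:GG}, the left-hand side equals $-\int_{\Gin\cap\{0<t<t_o\}}\bb_{\inn}\dd\sigma$. So $u$ is inflow-free in this case too.

The sufficiency of \eqref{eq:no-atoms} follows as in (iii). The hypothesis implies $\sigma(\Gin\cap\Gout)=0$. So the discontinuous solution in (iii) is a variational solution by (ii), which proves necessity.
\end{proof}

\section{Proof of Theorem \ref{thm:uniqueness}}\label{sec:uniqueness}
For $q=1$ the class $\W$ is a vector space, and the traces depend linearly on $u$.

\subsection{Uniqueness}
Let $u_1,u_2$ be weak solutions with the same inflow trace. Put $d:=u_1-u_2$ and $\zeta(t):=\exp(-t)$. We add \eqref{eq:weak} for $u_1$ with $\phi=-\zeta d$ and for $u_2$ with $\phi=\zeta d$. By the convexity of $f$, this gives $\langle\partial_td,\zeta d\rangle\le0$. Since $d_{\inn}=0$, Theorem~\ref{thm:GG} yields
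\[
\tfrac12\iint_E\zeta|d|^2\dz+\tfrac12\int_{\Gout}\zeta|d_{\out}|^2\dd\sigma=\langle\partial_td,\zeta d\rangle\le0 .
\]
Hence $u_1=u_2$.

\subsection{Existence}
Let $\mathcal R\subset L^2(\Gin,\sigma;\R^N)$ be the subspace of all square integrable traces $z_{\inn}$ of maps $z\in\W\cap\V$.

Let $a=z_{\inn}\in\mathcal R$ and $\partial_tz=\Div F$. The integrand
\[
\widetilde f(\cdot,u,\xi):=f(\cdot,u+z,\xi+Dz)-F\cdot\xi
\]
satisfies \eqref{eq:growth} with other constants. Let $\widetilde u$ be an inflow-free weak solution for the data $(\widetilde f,u_*,u_*)$. Then $\widetilde u+z$ is a weak solution for $f$ with inflow trace $u_*+a$. So it remains to show that $\mathcal R$ is closed and dense.

We first show that $\mathcal R$ is closed. By what we have just proved, each $a\in\mathcal R$ is the inflow trace of a solution $z\in\V$ of \eqref{eq:model}. By \eqref{eq:GG}, this solution and its flux $F=|Dz|^{p-2}Dz$ satisfy
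\[
\|z\|_{L^2}^2+\|Dz\|_{L^p}^p+\|F\|_{L^{p'}}^{p'}\le c\,\|a\|_{L^2(\sigma)}^2 .
\]
An element of the closure of $\mathcal R$ can be written as $a=\sum_ka_k$, with $a_k\in\mathcal R$ and $\|a_k\|_{L^2(\sigma)}\le c\,2^{-k}$. The corresponding series $z:=\sum_kz_k$ converges in $\V\cap L^2$, and the series of the fluxes converges in $L^{p'}$. So $z\in\W\cap\V$. For $H\in C_0^\infty(\R^N)$ we pass to the limit in the time-reversed form of \eqref{eq:local}, written for $H$ composed with the partial sums. This gives $H(z_{\inn})=H(a)$ a.e.~on every inflow patch. Hence $z_{\inn}=a$.

Next we show that $\mathcal R$ is dense. Suppose that $a\ne0$ is orthogonal to $\mathcal R$. We apply Lemma~\ref{lem:outflow}, with time reversed, to the set $\{a\ne0\}$. It provides a bounded scalar function $z\in\W\cap\V$ with $z_{\out}=0$ and $z_{\inn}a\ne0$ on a set of positive measure. By Theorem~\ref{thm:GG}, $z_{\inn}\in L^2(\sigma)$. For every $\phi\in C_0^\infty(\R^{n+1},\R^N)$ we have $z\phi\in\W\cap\V$, and so $\int_{\Gin}z_{\inn}\,a\cdot\phi\dd\sigma=0$. Thus the finite measure $z_{\inn}a\,\sigma$ vanishes, which is a contradiction.

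\subsection{The Cauchy--Dirichlet problem}
Let $u$ be a weak solution with $u(t)\to u_o$ in $L^2_{\mathrm{loc}}(E_o,\R^N)$. Then $u_{\inn}=u_o$ on $E_o\times\{0\}$, by \eqref{eq:vertical} and \eqref{eq:trace-chain}. If \eqref{eq:no-inflow} holds, this determines $u_{\inn}$, and hence $u$.

In general, let $a\in L^2(\Gin,\sigma;\R^N)$ be any function that equals $u_o-u_*$ on $E_o\times\{0\}$. By Theorem~\ref{thm:continuity}\,(i), the weak solution with $u_{\inn}=u_*+a$ lies in $L^\infty(0,T;L^2(\Omega,\R^N))$ and attains the initial values. If \eqref{eq:no-inflow} fails, there are infinitely many such functions $a$. This completes the proof.\qed

\end{document}
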